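\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cac}{\mathcal{C}}
\newcommand{\calg}{\mathcal{C}_{\operatorname{alg}}}
\newcommand{\ctop}{\mathcal{C}_{\operatorname{top}}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}
\title{Curve complexes of simplicial arrangements\\ and a lattice retraction}
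\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davis and Huang studied the bordified complement of a complexified simplicial arrangement. They showed that the faces of its universal cover are indexed by a complex of commuting infinite cyclic subgroups, and that this curve complex is a wedge of spheres up to homotopy. We give a short proof of their theorem. The chambers that are moved upward by every member of a commuting family of twists form a sublattice of Deligne's lattice. This sublattice is a retract of the whole lattice, and it is a combinatorial model for the face belonging to the family. The connectivity of the curve complex comes from Morse theory on an affine variety.
\smallskip

\noindent\textbf{AMS classification numbers}. Primary: 20F36, 52C35. Secondary: 20F65, 32S22.
\smallskip

\noindent\textbf{Keywords}: simplicial arrangement, bordification, curve complex, Deligne groupoid
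\end{abstract}

\section*{Introduction}

\paragraph{Background.}
The bordifications of symmetric spaces by Borel and Serre \cite{BS} and of Teichm\"uller spaces by Harvey \cite{Ha} are manifolds with contractible faces. In each case the pattern of faces can be read off from the group that acts, as a Tits building or a curve complex. Davis and Huang \cite{DH} proved the same for complements of simplicial arrangements. The groups in question include the pure Artin groups of spherical type. This paper gives a simpler proof of their theorem.

\paragraph{The two curve complexes.}
Let $\ca$ be the complexification of a finite essential arrangement of linear hyperplanes in $\rr^n$ whose chambers are simplicial cones. Write $\cm(\ca)$ for its complement in $V=\cc^n$. Suppose first that $\ca$ is irreducible. Then $\cm(\ca)/\rr_+$ is the interior of a compact manifold with faces $X$, recalled in Section~\ref{s:bord}. Let $Y$ be the universal cover of $X$ and $G=\pi_1(X)$ the deck group. Faces are connected by definition, and a face of codimension one is called a \emph{facet}.

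The complex $\ctop$ is the $\Delta$-complex with one $(k-1)$-simplex for each face of $Y$ of codimension $k\ge1$. To define $\calg$, take a nonzero irreducible intersection $E$ of hyperplanes and a small disk normal to $E$ at a generic point. The loops in the part of this disk lying in $\cm(\ca)$ give a conjugacy class of subgroups of $G$, the \emph{parabolic subgroups of type $E$}. In each of them the Hopf circle generates a \emph{central $\zz$-subgroup}. These $\zz$-subgroups are the vertices of the flag complex $\calg$, and two are adjacent if they generate a copy of $\zz^2$.

For reducible $\ca$, one defines $X$ as the product over the irreducible factors. The complex $\calg$, and the complex $\ci_0$ of nested sets (Definition~\ref{d:nested}), are defined as joins over the factors.

\paragraph{Statement of the result.}
\begin{mainthm}[Davis--Huang \cite{DH}]
Let $\ca$ be a complexified real simplicial arrangement in $\cc^n$ with $l$ irreducible factors.
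\begin{enumerate}[\upshape (i)]
\item There is a natural $G$-equivariant isomorphism $\ctop\cong\calg$. Call this simplicial complex $\cac$.
\item The boundary faces of $X$ correspond to the simplices of $\ci_0$, those of $Y$ correspond to the simplices of $\cac$, and $\cac/G=\ci_0$.
\item $\cac$ has dimension $n-l-1$ and the homotopy type of a wedge of spheres of that dimension.
\item Every face of $X$ is aspherical and $\pi_1$-injective.
\item For every facet of $X$, the fundamental group is the normalizer in $G$ of a parabolic subgroup.
\item Every simplex stabilizer is isomorphic to $\pi_1\cm(\ca')$ for a complexified real simplicial arrangement $\ca'$.
\end{enumerate}
\end{mainthm}

\paragraph{Discussion of the proof.}
The lifts of the real chambers to $Y$ form a lattice $\cp$, by Deligne \cite{De}. It is the vertex set of a simply connected complex $K$. For $g\in G$ put
\[
L(g)=\{x\in\cp : x\le gx\}.
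\]
If this set is nonempty, then sending $x$ to the least element of $L(g)$ above it retracts $K$ onto the subcomplex spanned by $L(g)$. The retraction commutes with the centralizer of $g$. It follows that for commuting elements with nonempty sets $L(g)$, the intersection of these sets is nonempty and spans a connected, simply connected subcomplex. When the elements are the Hopf classes, or \emph{twists}, we show that this subcomplex models the intersection of the corresponding facets. So that intersection is nonempty, connected and simply connected. These three facts give all of the theorem except (iii). For (iii), the interior of $X$ is a circle times an affine variety, and Morse theory shows that the pair $(X,\partial X)$ is highly connected.

Apart from textbook topology, we quote three results: Gaiffi's description of the faces of $X$, Deligne's theorem, and the index bound of Andreotti and Frankel. No lemma of \cite{DH} is used.

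\paragraph{Earlier work.}
The argument of \cite{DH} (we refer to the arXiv version) reduces the theorem to four group theoretic properties. It verifies them with ribbons and normal forms, following Paris \cite{Pa}, Cumplido \cite{Cu}, and Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW}. It passes to the bordification through explicit embeddings of Salvetti complexes. Part (iii) is deduced there from the cohomology computation of \cite{DJLO} and a map from the Deligne complex. None of these steps is needed here. Related results on normalizers and commuting twists for braid groups of reflection groups are in \cite{GHLY,GM}.

Several of our ingredients have a history. That positive conjugators are closed under meets is a basic fact of Garside theory; see \cite{FG} and \cite[\S6]{DM}. For a twist, our retraction is a form of Cumplido's minimal standardizer \cite{Cu}. The complex $K$ is the $2$-skeleton of the groupoid version of the complex in \cite{CMW}, which builds on \cite{Be}. Counting hyperplane crossings, and the use of it that leads to \eqref{e:union}, are adapted from \cite{DH}. Lemma~\ref{l:support} replaces two results of Cuntz and M\"ucksch \cite{CM} quoted there. The Morse theory is the classical Lefschetz argument; for related uses see \cite{KP,Pay}. The simplification comes from applying the retraction to a complex, and identifying its image with a face of arbitrary codimension.

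\paragraph{Structure of the paper.}
Section~\ref{s:bord} recalls the bordification and defines twists. Section~\ref{s:lattice} constructs the retraction and places the faces inside $K$. Section~\ref{s:twists} matches faces with commuting families of twists. Section~\ref{s:end} treats connectivity and finishes the proof. We assume that $\ca$ is irreducible until the last paragraph of that proof.

\section{The bordification and its twists}\label{s:bord}

\subsection{Nested sets}
Each $H\in\ca$ is the kernel of a real linear form $f_H$. Chambers, walls and galleries always refer to the real arrangement. A \emph{flat} is an intersection of hyperplanes of $\ca$, and $\ca_E$ is the set of hyperplanes containing the flat $E$. For flats $E\subseteq E'$, the hyperplanes in $\ca_E-\ca_{E'}$ induce an arrangement $\ca_{E'/E}$ in $E'/E$. It is again simplicial. Indeed, the chambers of a restriction are faces of chambers, and the chambers of $\ca_{V/E}$ are the images of the chambers around a fixed face spanning $E$. A flat $E\ne V$ is \emph{irreducible} if $\ca_{V/E}$ is not a nontrivial direct sum.

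\begin{definition}[\cite{DP}]\label{d:nested}
A set $\alpha$ of nonzero irreducible flats is \emph{nested} if, for all pairwise incomparable $E_1,\dots,E_k\in\alpha$, the set $\ca_{E_1\cap\dots\cap E_k}$ is the disjoint union of the $\ca_{E_i}$ and the codimension of $E_1\cap\dots\cap E_k$ is the sum of those of the $E_i$. The nonempty nested sets are the simplices of $\ci_0$.
\end{definition}

\begin{remark}
In \cite{DH} the complex $\ci_0$ is also described as a flag complex. It is the nested sets that index the faces, and they need not form a flag complex: consider three mutually orthogonal mirrors in type $H_3$.
\end{remark}

Fix a nested set $\alpha$, possibly empty, and put $\alpha_+=\alpha\cup\{0\}$. Incomparable members of $\alpha$ lie in no common hyperplane. So the members of $\alpha_+$ contained in an irreducible flat $F$ form a chain. Let $E(F)$ be the largest of them. For $E\in\alpha_+$, let $\hat E$ be the intersection of the minimal members of $\alpha$ that properly contain $E$, with $\hat E=V$ if there are none. By nestedness, an irreducible flat containing $\hat E$ contains one of these members. Hence
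\begin{equation}\label{e:EF}
E(F)=E\quad\Longleftrightarrow\quad E\subseteq F\ \text{ and }\ \hat E\not\subseteq F.
\end{equation}
Taking $F=E$ shows that $\hat E\ne E$.

In $V^*$, choose a complement $W_E^*$ to $\Ann(\hat E)$ in $\Ann(E)$, defined over $\rr$. Descending induction and nestedness give $\Ann(E)=\bigoplus_{E'\supseteq E}W^*_{E'}$. Dually,
\begin{equation}\label{e:split}
V=\bigoplus_{E\in\alpha_+}W_E,\qquad E=\bigoplus_{E'\not\supseteq E}W_{E'},\qquad \hat E=E\oplus W_E .
\end{equation}
Write $v_E$ for the $W_E$-component of $v$. Identifying $W_E$ with $\hat E/E$, we get a simplicial arrangement in $V$,
\[
\ca(\alpha)=\bigoplus_{E\in\alpha_+}\ca_{\hat E/E}.
\]
By \eqref{e:EF}, its hyperplanes are the kernels of the forms $v\mapsto f_H(v_{E(H)})$ for $H\in\ca$. Note that $\ca(\emptyset)=\ca$.

\subsection{The faces}
Let $S(V/F)$ be the sphere of real rays in $V/F$. The space $X$ is the closure of the image of
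\[
\cm(\ca)\longrightarrow\prod_{F\text{ irreducible}}S(V/F).
\]
We regard paths in $\cm(\ca)$ as paths in $X$ by means of this map.

For $E\in\alpha$, let $\lambda_E(t)$ be the linear map that multiplies the summands $W_{E'}$ with $E'\supseteq E$ by $t$ and fixes the others. Put $\lambda_t=\prod_{E\in\alpha}\lambda_E(t)$. Let $v\in\cm(\ca(\alpha))$ and let $F$ be an irreducible flat. By \eqref{e:EF}, some hyperplane $H\supseteq F$ has $E(H)=E(F)$, so $v_{E(F)}\notin F$. By \eqref{e:split}, only the $W_{E'}$ with $E'\supseteq E(F)$ can survive in $V/F$. Among them $\lambda_t$ gives $W_{E(F)}$ the lowest power of $t$. Thus, as $t\to0^+$, the point $\lambda_tv$ eventually lies in $\cm(\ca)$ and converges in $X$ to
\begin{equation}\label{e:j}
j_\alpha(v)=\bigl([v_{E(F)}]\bigr)_F .
\end{equation}
The convergence is uniform on compact subsets of $\cm(\ca(\alpha))$.

\begin{theorem}[{Gaiffi \cite[Theorems 4.5 and 5.1--5.3]{Ga}}]\label{t:gaiffi}
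The space $X$ is a compact smooth manifold with faces. It has one facet $\partial_EX$ for each nonzero irreducible flat $E$. The intersection $\partial_\alpha X=\bigcap_{E\in\alpha}\partial_EX$ is nonempty exactly when $\alpha$ is nested. In that case it is a face of codimension $|\alpha|$, and $j_\alpha$ identifies its interior with the quotient of $\cm(\ca(\alpha))$ by positive scalars in each summand $W_E$.
\end{theorem}

In particular, $j_\alpha:\cm(\ca(\alpha))\to\partial_\alpha X$ is a homotopy equivalence. Let $q:Y\to X$ be the covering map. The faces of $Y$ are the components of the sets $q^{-1}(\partial_\alpha X)$. A facet over $\partial_EX$ has \emph{type} $E$.

\subsection{Twists and parabolic subgroups}\label{ss:twists}
Given a nonzero irreducible flat $E$, let the circle act on $\prod S(V/F)$ by rotating the coordinates with $F\supseteq E$. If $E\in\alpha$, then by \eqref{e:j} this action corresponds under $j_\alpha$ to $\lambda_E(e^{is})$. So it preserves $\partial_\alpha X$, and in particular $\partial_EX$.

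Let $p$ lie in a facet $\Phi$ of $Y$ of type $E$. The lift of the orbit of $q(p)$ runs from $p$ to $zp$ for some $z\in G$. By continuity, $z$ depends only on $\Phi$. We call $z=z_\Phi$ the \emph{twist} of $\Phi$. Since $z_{g\Phi}=gz_\Phi g^{-1}$, the twists of facets of type $E$ form one conjugacy class. The circle actions for different flats commute. Hence \emph{facets with a common point have commuting twists}.

The form $f_H$ identifies $S(V/H)$ with the unit circle. Write the corresponding coordinate on $Y$ as $e^{i\pi h_H}$, with $h_H:Y\to\rr$ continuous. For $g\in G$ the difference $h_H(gp)-h_H(p)$ is independent of $p$. For the twist $z$ of a facet of type $E$ we get
\begin{equation}\label{e:winding}
h_H(zp)-h_H(p)=\begin{cases}2&\text{if }H\in\ca_E,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
So a twist has a well-defined type, and its inverse is not a twist. Also, two commuting twists of different types generate $\zz^2$.

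Now take $\alpha=\{E\}$, so that $\cm(\ca(\alpha))=\cm(\ca_{E/0})\times\cm(\ca_{V/E})$. If $p\in\Phi$ lies over $j_\alpha(v_0,v_E)$, the loops in $\{v_0\}\times\cm(\ca_{V/E})$ define a subgroup $P_p$ of $G$. The map $\lambda_t$ pushes these loops into a small disk normal to $E$. Thus the $P_p$ are the parabolic subgroups of type $E$, and $z_\Phi$ generates the central $\zz$-subgroup of $P_p$. We may therefore identify the vertices of $\calg$ with the twists.

\begin{lemma}\label{l:one}
The only twist of type $E$ in $P_p$ is $z_\Phi$.
\end{lemma}

\begin{proof}
The projection $\cm(\ca)\to\cm(\ca_{V/E})$ induces a homomorphism $r$ on $G$. The projection sends $\lambda_t(v_0,w)$ to $tw$, so $r$ is injective on $P_p$. The element $r(z_\Phi)$ is the Hopf class, which is central. Hence all conjugates of $z_\Phi$ have the same image under $r$.
\end{proof}

\section{Deligne's lattice and its retracts}\label{s:lattice}

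\subsection{The Deligne groupoid}
Let $\cb$ be a complexified real simplicial arrangement. For chambers $C$ and $D$, let $\Sep(C,D)$ be the set of hyperplanes separating them. The set
\[
\{v\in\cm(\cb):\operatorname{Im}v\in\overline C\}
\]
contains every real chamber and is star-shaped about $ic$ for $c\in C$. So the paths in it from $C$ to $D$ define one homotopy class $u(C,D)$. For $c\in C$ and $d\in D$, a representative is
\begin{equation}\label{e:path}
s\longmapsto(1-s)c+sd+is(1-s)c,\qquad 0\le s\le1 .
\end{equation}
For lifts $x,y$ of $C,D$ to the universal cover, write $x\to y$ if the lift of $u(C,D)$ starting in $x$ ends in $y$. Let $\le$ be the transitive closure of this relation.

\begin{theorem}[Deligne \cite{De}; for (2) see also Salvetti \cite{Sa}]\label{t:deligne}\leavevmode
\begin{enumerate}[\upshape (1)]
\item $\cm(\cb)$ is aspherical.
\item The fundamental groupoid of $\cm(\cb)$, with the chambers as base points, is presented by the generators $u(C,D)$ and the relations
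\[
u(C,D)\,u(D,D')=u(C,D')\quad\text{whenever }\ \Sep(C,D)\cap\Sep(D,D')=\emptyset .
\]
\item The relation $\le$ is a lattice order on the set of lifted chambers.
\end{enumerate}
\end{theorem}

Part (2) is the usual presentation by galleries, in which $u(C,D)$ is the common class of the minimal galleries from $C$ to $D$. The associated \emph{presentation complex} has a vertex for each chamber, an edge for each $u(C,D)$ with $C\ne D$, and a triangle for each relation among three distinct chambers.

Apply this to $\cb=\ca(\alpha)$. By Theorem~\ref{t:gaiffi}, the covering $q^{-1}(\partial_\alpha X)\to\partial_\alpha X$ determines a covering $K_\alpha$ of the presentation complex. Its vertex set $\cp_\alpha$ consists of the lifts to $Y$ of the sets $j_\alpha(C')$, where $C'$ is a chamber of $\ca(\alpha)$. By (2), \emph{the components of $K_\alpha$ correspond to the faces of $Y$ over $\partial_\alpha X$ and have the same fundamental groups}. Put $K=K_\emptyset$ and $\cp=\cp_\emptyset$. Then $K$ is connected and simply connected, and $G$ acts on the lattice $\cp$ by automorphisms.

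The functions $h_H$ take integer values on $\cp$. Along $u(C,D)$ each $f_H$ stays in a closed half-plane. Thus, if $x\to y$ lie over $C$ and $D$, then
\begin{equation}\label{e:height}
h_H(y)-h_H(x)=\begin{cases}1&\text{if }H\in\Sep(C,D),\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $h=\sum_Hh_H$ is strictly increasing on $\cp$.

Lift the flow $v\mapsto e^{is}v$ to $Y$ and let $\Delta$ be its time-$\pi$ map. It commutes with $G$. It is an automorphism of $\cp$, because $v\mapsto-v$ takes $u(C,D)$ to $u(-C,-D)$. For $x$ over $C$, the lift of $u(C,-C)$ from $x$ ends at $\Delta x$. We have
\begin{equation}\label{e:arrow}
x\to y\quad\Longleftrightarrow\quad x\le y\le\Delta x .
\end{equation}
The forward implication is the relation $u(C,D)u(D,-C)=u(C,-C)$. Conversely, a sequence of arrows from $x$ through $y$ to $\Delta x$ raises each $h_H$ by exactly $1$. Its steps therefore have disjoint separating sets, and the steps from $x$ to $y$ compose to one arrow. By \eqref{e:height} and \eqref{e:arrow}, $K$ is the simplicial complex whose simplices are the chains
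\begin{equation}\label{e:simplex}
x_0<\dots<x_k\le\Delta x_0,\qquad k\le2 .
\end{equation}
Adjacent vertices $x,y$ satisfy $x\le\Delta y$. Since $K$ is connected, any $x,y\in\cp$ satisfy $x\le\Delta^ky$ for large $k$.

\subsection{The retraction}
For $L\subseteq\cp$, let $K[L]$ be the full subcomplex of $K$ on $L$.

\begin{lemma}\label{l:retract}
Let $L\subseteq\cp$ be nonempty and closed under meets, with $\Delta L=L$. Then for every $x\in\cp$ the set $\{y\in L:y\ge x\}$ has a least element $\rho(x)$. The map $\rho$ is order preserving, commutes with every automorphism of $\cp$ that preserves $L$, and is a simplicial retraction $K\to K[L]$.
\end{lemma}

\begin{proof}
The set is nonempty because $\Delta L=L$, and $h\ge h(x)$ on it. Choose an element $y$ of it that minimizes $h$. If $y'$ is another element, then so is $y\wedge y'$, and hence $y\wedge y'=y$. So $y$ is least. The definition shows that $\rho$ preserves order, fixes $L$, and commutes with the automorphisms preserving $L$. One of these is $\Delta$. Therefore $\rho$ takes a chain \eqref{e:simplex} to a chain of the same form, possibly with repetitions.
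\end{proof}

Recall that $L(g)=\{x\in\cp:x\le gx\}$. For $\sigma\subseteq G$ put $L(\sigma)=\bigcap_{g\in\sigma}L(g)$.

\begin{corollary}\label{c:retract}
Let $\sigma$ be a finite set of pairwise commuting elements of $G$, with $L(g)\ne\emptyset$ for each $g\in\sigma$. Then $K[L(\sigma)]$ is nonempty, connected and simply connected.
\end{corollary}

\begin{proof}
If $x,y\in L(g)$, then $x\wedge y\le gx\wedge gy=g(x\wedge y)$. So $L(g)$ is closed under meets. It is preserved by $\Delta$ and by the centralizer of $g$. For $g\in\sigma$ let $\rho_g$ be the retraction onto $L(g)$. If $g'\in\sigma$ and $x\in L(g')$, then
\[
\rho_g(x)\le\rho_g(g'x)=g'\rho_g(x),
\]
so $\rho_g(x)\in L(g')$. The composite of all the $\rho_g$ is therefore a retraction of $K$ onto $K[L(\sigma)]$.
\end{proof}

\subsection{Faces as subcomplexes}
Say that a chamber $C$ of $\ca$, or a lift of it, is \emph{adapted} to a flat $E$ if $E$ is an intersection of walls of $C$. Since $C$ is simplicial, this means that a face of $C$ spans $E$.

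\begin{lemma}\label{l:push}
For each nested set $\alpha$ there is a $G$-equivariant isomorphism $\iota$ from $K_\alpha$ onto a full subcomplex of $K$, with the following properties.
\begin{enumerate}[\upshape (1)]
\item Every $x\in\cp$ that is adapted to all members of $\alpha$ lies in $\iota(\cp_\alpha)$.
\item Suppose $x'\in\cp_\alpha$ lies in a facet of type $E\in\alpha$ with twist $z$, and put $x=\iota(x')$. Then $x\to y\to zx$ for some $y$, and the chambers under $x$ and $y$ are separated by exactly the hyperplanes in $\ca_E$. In particular, $x\in L(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C'$ be a chamber of $\ca(\alpha)$ and $c\in C'$. For small $t>0$, the point $\lambda_tc$ lies in the chamber $C$ of $\ca$ on which each $f_H$ has the sign of $f_H(c_{E(H)})$. This description shows that $C'\mapsto C$ is injective. It also shows that a triple of chambers of $\ca(\alpha)$ gives a relation in Theorem~\ref{t:deligne}(2) if and only if its image does.

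The path $t\mapsto\lambda_tc$ joins $j_\alpha(c)$ to $C$ in $X$. Lifting it defines an equivariant map $\iota:\cp_\alpha\to\cp$. This is independent of $c$, by the uniform convergence in \eqref{e:j} along a segment in $C'$. Since $G$ permutes the lifts of a chamber simply transitively, $\iota$ is a bijection onto the set of all lifts of the chambers $C$ that arise.

The map $\lambda_t$ is linear and real. So it takes the path \eqref{e:path} for $c\in C'$ and $d\in D'$ to the path \eqref{e:path} for $\lambda_tc\in C$ and $\lambda_td\in D$. Letting $t\to0$ gives a homotopy in $X$, which shows that $\iota$ takes lifts of $u(C',D')$ to lifts of $u(C,D)$. In both complexes, a cell is determined by its first vertex and the sequence of chambers under its vertices. Hence $\iota$ identifies $K_\alpha$ with a full subcomplex of $K$.

(1) If $C$ is adapted to all members of $\alpha$, then it is adapted to $\hat E$ for each $E\in\alpha_+$. Choose a point $b$ in the relative interior of the face of $C$ spanning $\hat E$, and let $v_E$ be its $W_E$-component. If $E(H)=E$, then $f_H(v_E)=f_H(b)$. By \eqref{e:EF} this number is nonzero, so it has the sign of $f_H$ on $C$. Thus $\sum_Ev_E$ lies in a chamber $C'$ with $C'\mapsto C$.

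(2) Let $x'$ lie over $C'$, take $c\in C'$, and put $D'=\lambda_E(-1)C'$. The twist is represented by the loop $\lambda_E(e^{is})c$, $0\le s\le2\pi$. The chamber $C'$ is a product of chambers in the summands \eqref{e:split}. So the imaginary part of the loop lies in $\overline{C'}$ during the first half and in $\overline{D'}$ during the second. The loop is therefore $u(C',D')u(D',C')$. Finally, $\lambda_E(-1)$ changes the sign of $f_H(c_{E(H)})$ exactly when $H\supseteq E$.
\end{proof}

\section{Commuting twists and faces}\label{s:twists}

\subsection{The chambers moved upward by a twist}
Every facet of type $E$ contains an element of $\cp_{\{E\}}$. So $L(z)\ne\emptyset$ for every twist $z$, by Lemma~\ref{l:push}(2). The next lemma is the converse of that statement.

\begin{lemma}\label{l:positive}
Let $z$ be a twist of type $E$ and let $x\in L(z)$. Then $x$ is adapted to $E$, so that $x=\iota(x')$ with $x'\in\cp_{\{E\}}$, and $z$ is the twist of the facet containing $x'$. In particular, $z$ is the only twist of type $E$ with $x\in L(z)$.
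\end{lemma}

\begin{proof}
Join $x$ to $zx$ by a sequence of arrows, and refine it so that consecutive chambers are adjacent. By \eqref{e:winding} and \eqref{e:height}, the resulting gallery crosses every hyperplane of $\ca_E$ and no others.

Choose a chamber of the gallery with the largest number $m$ of walls in $\ca_E$. These walls cut out a face $\phi$ of codimension $m$ whose span contains $E$. So every hyperplane through $\phi$ belongs to $\ca_E$. Consider any chamber of the gallery that has $\phi$ as a face. It has $m$ walls through $\phi$, and by maximality it has no other wall in $\ca_E$. Its neighbors in the gallery therefore also have $\phi$ as a face. It follows that the whole gallery has this property, and crosses only hyperplanes through $\phi$. Since it crosses all of $\ca_E$, the face $\phi$ spans $E$. Thus every chamber of the gallery is adapted to $E$.

By Lemma~\ref{l:push}, the sequence of arrows comes from an edge path in $K_{\{E\}}$ from $x'$ to $zx'$. The chambers of $\ca_{E/0}\oplus\ca_{V/E}$ along this path all have the same first factor, since only hyperplanes of $\ca_E$ are crossed. So the corresponding loop in $\cm(\ca_{E/0})\times\cm(\ca_{V/E})$ can be taken with constant first coordinate. Hence $z\in P_p$ for a point $p\in x'$, and Lemma~\ref{l:one} applies.
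\end{proof}

\subsection{Commuting twists are nested}
Fix a chamber $C$, and choose coordinates $\xi_1,\dots,\xi_n$ in which it is the positive orthant. Up to sign, each $f_H$ is a nonnegative combination of the $\xi_i$. The set of indices that occur is the \emph{support} of $H$. The flats to which $C$ is adapted are the flats $E_I=\{\xi_i=0\text{ for all }i\in I\}$. The set $\ca_I:=\ca_{E_I}$ consists of the hyperplanes with support in $I$. For $a,b\in I$, write $a\sim_Ib$ if both lie in the support of some $H\in\ca_I$.

\begin{lemma}\label{l:support}
The relation $\sim_I$ is an equivalence relation on $I$. If $E_I$ is irreducible, it has only one class.
\end{lemma}

\begin{proof}
Only transitivity is in doubt. Suppose $a\sim_Ib\sim_Ic$ but $a\not\sim_Ic$. Consider the simplicial arrangement $\ca_{E'/E_I}$, where $E'=E_{I-\{a,b,c\}}$. It has coordinates $\xi_a,\xi_b,\xi_c$, and none of its equations involves both $\xi_a$ and $\xi_c$. So its trace on the real plane $\xi_b=1$ consists of lines $\xi_a=\text{const}$ and $\xi_c=\text{const}$. There are at least two lines of each kind, one from a wall of $C$ and one from $a\sim_Ib$ or $b\sim_Ic$. Some chamber is then the cone on a rectangle, which is a contradiction.

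The support of each $H\in\ca_I$ lies in one class. So the classes give a direct sum decomposition of $\ca_{V/E_I}$, which proves the last statement.
\end{proof}

\begin{lemma}\label{l:nested}
Let $\sigma$ be a finite set of pairwise commuting twists. Then their types are distinct and form a nested set.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:retract} there is an $x\in L(\sigma)$. Let $C$ be the chamber under it. By Lemma~\ref{l:positive}, the types are distinct and have the form $E_I$. Take $z_1,\dots,z_k\in\sigma$ with pairwise incomparable types $E_{I_1},\dots,E_{I_k}$, and put $I=I_1\cup\dots\cup I_k$. We claim that
\begin{equation}\label{e:union}
\ca_I=\ca_{I_1}\cup\dots\cup\ca_{I_k}.
\end{equation}

Put $g=z_1\cdots z_k$ and $y=gx\wedge\Delta x$. Since the $z_j$ commute and move $x$ upward, $x\le z_jx\le gx$ for all $j$. Hence $x\to y$. Let $D$ be the chamber under $y$. Lemmas~\ref{l:positive} and~\ref{l:push}(2) give elements $y_j$ with $x\to y_j\to z_jx$, where the first arrow crosses the hyperplanes of $\ca_{I_j}$. We have $y_j\le gx$ and $y_j\le\Delta x$, so $y_j\le y$. By \eqref{e:height}, $\xi_i<0$ on $D$ for every $i\in I$. Consequently every $H\in\ca_I$ separates $C$ from $D$, and
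\[
h_H(gx)\ge h_H(y)>h_H(x).
\]
By \eqref{e:winding}, $H$ lies in some $\ca_{I_j}$. This proves \eqref{e:union}.

It remains to show that the $I_j$ are pairwise disjoint, and for this we may take $k=2$. Choose $a\in I_1-I_2$ and $c\in I_2-I_1$. If there were a $b\in I_1\cap I_2$, then Lemma~\ref{l:support} would give $a\sim_Ib\sim_Ic$, and hence $a\sim_Ic$. But a hyperplane with both $a$ and $c$ in its support lies in neither $\ca_{I_1}$ nor $\ca_{I_2}$. This contradicts \eqref{e:union}.
\end{proof}

\subsection{The face of a commuting family}

\begin{proposition}\label{p:face}
Let $\sigma$ be a finite set of pairwise commuting twists. Let $Y_\sigma$ be the set of points of $Y$ that lie, for each $z\in\sigma$, in some facet with twist $z$. Then $Y_\sigma$ is a single face of codimension $|\sigma|$, and it is contractible.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:nested}, the types form a nested set $\alpha$ with $|\alpha|=|\sigma|$. The set $Y_\sigma$ is a union of faces over $\partial_\alpha X$. Let $K'$ be the corresponding union of components of $K_\alpha$. We claim that $\iota(K')=K[L(\sigma)]$. Both are full subcomplexes, so it suffices to compare their vertices.

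The vertices of $\iota(K')$ lie in $L(\sigma)$ by Lemma~\ref{l:push}(2). Conversely, let $x\in L(\sigma)$. By Lemmas~\ref{l:positive} and~\ref{l:push}(1), $x=\iota(x')$ with $x'\in\cp_\alpha$. For $E\in\alpha$, let $z'$ be the twist of the facet of type $E$ containing $x'$. Then $x\in L(z')$ by Lemma~\ref{l:push}(2). By the uniqueness in Lemma~\ref{l:positive}, $z'$ is the member of $\sigma$ of type $E$. So $x'$ is a vertex of $K'$, and the claim holds.

By Corollary~\ref{c:retract}, $K'$ is nonempty, connected and simply connected. Hence $Y_\sigma$ is one simply connected face. It covers $\partial_\alpha X\simeq\cm(\ca(\alpha))$, which is aspherical by Theorem~\ref{t:deligne}(1). So it is contractible.
\end{proof}

\section{The homotopy type of the curve complex}\label{s:end}

\subsection{Connectivity of the boundary}
We use the following theorem of Andreotti and Frankel \cite{AF}; see also \cite[\S7]{Mi}. On a closed complex submanifold of $\cc^N$ of complex dimension $d$, the squared distance from a generic point is a proper Morse function whose critical points have index at most $d$.

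\begin{proposition}\label{p:morse}
The pair $(X,\partial X)$ is $(n-2)$-connected.
\end{proposition}

\begin{proof}
Fix $H\in\ca$ and put $U=\cm(\ca)\cap\{f_H=1\}$. The interior $X^\circ$ of $X$ is $S^1\times U$. As the complement of a hypersurface in $\cc^{n-1}$, the manifold $U$ embeds as a closed complex submanifold of $\cc^n$. Let $\psi$ be a Morse function on $U$ as above. The critical points of $-\psi$ have index at least $n-1$. So, for a regular value $a$, the manifold $U$ is obtained from $\{\psi\ge a\}$ by attaching handles of index at least $n-1$. Putting $Z=S^1\times\{\psi\ge a\}$, we see that $(X^\circ,Z)$ is $(n-2)$-connected.

Let $T$ be an open collar of $\partial X$, and take $a$ so large that $Z\subseteq T$. Since $\psi$ is proper, $Z\cup\partial X$ is a neighborhood of $\partial X$. Consider a map $(D^k,S^{k-1})\to(X,\partial X)$ with $k\le n-2$. A small push along the collar turns it into a map to $(X^\circ,Z)$, which can be compressed into $Z$. During these homotopies $S^{k-1}$ stays in $T$. Since $T$ deformation retracts onto $\partial X$, the proposition follows.
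\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof]
We continue to assume that $\ca$ is irreducible.

(i) Proposition~\ref{p:face} with $|\sigma|=1$ shows that $\Phi\mapsto z_\Phi$ is a bijection from facets of $Y$ to twists. It is equivariant. Facets with a common point have commuting twists, by Subsection~\ref{ss:twists}. Conversely, if finitely many facets have pairwise commuting twists, their intersection is a single face, by Proposition~\ref{p:face}. So $\ctop$ is a simplicial complex, equal both to the nerve of the facets and to the flag complex of commuting twists. Distinct commuting twists have distinct types by Lemma~\ref{l:nested}, so they generate $\zz^2$. Hence this flag complex is $\calg$.

(ii) The faces of $X$ are given by Theorem~\ref{t:gaiffi}, and those of $Y$ by (i). Taking types defines a $G$-invariant simplicial map $\cac\to\ci_0$ that is injective on each simplex. The simplices over $\alpha$ form one orbit, since $\partial_\alpha X$ is connected. Thus $\cac/G=\ci_0$.

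(iv) and (vi) Every face of $Y$ is some $Y_\sigma$, and so is contractible. Therefore the face $\partial_\alpha X$ under it is aspherical and $\pi_1$-injective. The stabilizer of the simplex $\sigma$ is the stabilizer of $Y_\sigma$. This is $\pi_1(\partial_\alpha X)\cong\pi_1\cm(\ca(\alpha))$, and $\ca(\alpha)$ is simplicial.

(v) Let $\Phi$ be a facet of type $E$, and let $P=P_p$ for an interior point $p$ of $\Phi$. The stabilizer of $\Phi$ is
\[
\pi_1(\partial_EX)=\pi_1\cm(\ca_{E/0})\times P,
\]
so it normalizes $P$. Conversely, suppose $g$ normalizes $P$. Then $z_{g\Phi}=gz_\Phi g^{-1}$ is a twist of type $E$ in $P$. It equals $z_\Phi$ by Lemma~\ref{l:one}, so $g\Phi=\Phi$ by (i).

(iii) If $n=1$, then $\cac$ is empty, that is, a $(-1)$-sphere. Let $n\ge2$. Triangulate $X$ so that its faces are subcomplexes. The nonempty intersections of facets of $Y$ are contractible, so the nerve theorem gives $\cac\simeq\partial Y$. By Proposition~\ref{p:morse} and homotopy lifting, $(Y,\partial Y)$ is $(n-2)$-connected. As $Y$ is contractible, $\cac$ is $(n-3)$-connected. The summands in \eqref{e:split} are nonzero, so $|\alpha|\le n-1$ for every nested set, and $\dim\cac\le n-2$. Hence $\cac$ is homotopy equivalent to a wedge of $(n-2)$-spheres.

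If $\cac$ were contractible, Lefschetz duality would give
\[
H^*(G;\zz G)=H^*_c(Y)\cong H_{2n-1-*}(Y,\partial Y)=0 .
\]
This is impossible for a group with a finite classifying space \cite[VIII.6.7]{Br}. So the wedge is nontrivial, and $\dim\cac=n-2$.

Finally, let $\ca$ have irreducible factors of ranks $n_1,\dots,n_l$. Then $X$, $Y$, their faces, $G$ and the simplex stabilizers are products over the factors. The complexes $\ctop$, $\calg$ and $\ci_0$ are joins. The normalizer of a parabolic subgroup of one factor is its normalizer in that factor times the other factors. A direct sum of simplicial arrangements is simplicial. A join of wedges of spheres of dimensions $n_i-2$ is homotopy equivalent to a wedge of spheres of dimension $n-l-1$. So all six statements pass from the factors to $\ca$.
\end{proof}

\end{document}
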